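\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Match}{\textsf{Match}}
\newcommand{\Spread}{\textsf{Spread}}
\newcommand{\Near}{\textsf{Near}}

\title{Dynamic Isomorphism of Rooted Plane Graphs in $\O(n^\eps)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider isomorphism testing in a plane graph with $n$ edges that undergoes local updates, such as insertions, deletions and contractions of edges. A query specifies two flags (an end of an edge together with one of its sides), and asks whether some isomorphism between their components takes the first flag to the second. For labelled paths this is equality of dynamic strings, which has been solvable in polylogarithmic time since the 1990s. For general plane graphs we know of no published sublinear bound.

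We introduce a deterministic data structure with $\O(n^\eps)$ amortized time per update and query, for every constant $\eps>0$. Degrees and face lengths are unrestricted. The data structure maintains a hierarchy of partitions that every isomorphism preserves up to a constant factor, and uses it to write a new isomorphism as a short product of partial isomorphisms that were verified before.
\end{abstract}

\section{Introduction}\label{sec:intro}

Deciding whether two changing objects are equal is a basic task in data structures (e.g., see~\cite{ST94,MSU97,ABR00,GKKLS18}). In this paper the objects are the components of a plane graph.

The one-dimensional case is well understood. Sundar and Tarjan~\cite{ST94} studied equality of dynamic sequences. Mehlhorn, Sundar and Uhrig~\cite{MSU97} obtained deterministic polylogarithmic time for strings under splitting and concatenation, and Gawrychowski et al.~\cite{GKKLS18} reached the optimal randomized bound of $\O(\log n)$. The latter two results rely on locally consistent parsing~\cite{SV94,MSU97}: equal substrings are cut into equal blocks, except near their ends. Plane trees reduce to strings by Euler tours.

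For general plane graphs the natural counterpart of string equality is \emph{rooted isomorphism}. An isomorphism of connected plane graphs is determined by the image of one flag, and the query asks whether a given image extends to an isomorphism. A traversal answers this in linear time~\cite{Weinberg66}, and linear time suffices even if no roots are given~\cite{HW74,KMNZ21}. The embedding itself can be maintained in polylogarithmic time~\cite{HR17}, but it has remained open whether isomorphism queries admit comparable bounds. The dynamic problem was studied in the parallel class DynFO, by Etessami~\cite{Etessami98} for trees, by Mehta~\cite{Mehta14} for $3$-connected planar graphs, and recently by Datta et al.~\cite{DKTVZ26} for all planar graphs. These algorithms update polynomially large auxiliary relations, so they give no sequential speedup.

\subsection{Our Contribution}

\paragraph{Rooted isomorphism.}
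We show that the exponent of the update and query time can be made arbitrarily small. The operations are defined in Section~\ref{sec:prelim}, and Appendix~\ref{app:table} compares the result with earlier work.

\begin{theorem}[Deterministic Algorithm]\label{thm:main}
For every constant $\eps>0$ there is a deterministic data structure that maintains an initially empty labelled plane graph with at most $n$ edges under local updates, and answers rooted isomorphism queries. It takes $\O(n^\eps)$ amortized time per operation and $\O(n^{1+\eps})$ words of space. After a positive answer, and until the next update, it returns the image of any flag under the isomorphism in $\O(\log n)$ time.
\end{theorem}

By Whitney's theorem~\cite{Whitney33}, on $3$-connected components the queries range over all isomorphisms of the underlying abstract graphs.

\paragraph{Graphs with an outer face.}
If an isomorphism has to map one given face of length $k$ to another, there are only $2k$ possible images for a fixed flag of the first face. This gives the following.

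\begin{corollary}
Within the same data structure, isomorphism of two connected plane graphs with specified outer faces of length $k$ can be tested in $\O(kn^\eps)$ amortized time. For plane triangulations the time is $\O(n^\eps)$.
\end{corollary}

We do not obtain such a bound when neither roots nor a short outer face are given, or when the embedding is not part of the input. The hidden constants grow very quickly with $1/\eps$.

\subsection{Algorithmic Overview}

Let $K$ be a small power of $n$. We use a constant number of levels, and each level groups about $K$ cells of the previous level into one cell.

\paragraph{A weaker consistency.}
Exact local consistency is problematic in the plane. A large periodic region, such as a grid, has no canonical partition into small blocks, and the run-length encoding that handles periodic strings has no simple analogue for regions with complicated boundaries. We therefore ask only that the image of a cell under an isomorphism meets $\O(1)$ cells of the same level. Any two tilings of a grid by $s\times s$ squares are related in this way.

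\paragraph{Reusing verified isomorphisms.}
With this weaker property we cannot compare cells by names. Instead, we store partial isomorphisms that were verified during earlier queries. Given a new pair of vertices, we look for a constant-length product of stored maps that takes one to the other, correcting the position one level at a time. This imitates the sifting procedure of Sims~\cite{Sims70} for permutation groups, and it needs no special treatment of periodicity. When the search fails we verify a new map recursively and store it. This happens $\O(K)$ times for each version of a cell, so the cost is charged to the updates.

\paragraph{Selecting the cells.}
Small cells with bounded adjacency are not enough, since one copy of a grid may be cut into rows and the other into columns. We require that each cell is cut off from the rest of the graph by a function of bounded Dirichlet energy whose support is small and has few holes. This condition resembles Ferrand's modulus metric~\cite{Ferrand73}, and like combinatorial modulus~\cite{BK02} it survives coarsening of the graph. A circle packing and a length--area argument, as in~\cite{RS87,HS95}, show that all such sets through a vertex are covered by $\O(1)$ of them. Hence we can maintain a net. Long faces are first filled with towers similar to the combinatorial horoballs of~\cite{GM08}.

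\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:compare} defines consistent hierarchies and uses them to answer queries. Section~\ref{sec:compact} develops the geometry of the cells, Section~\ref{sec:dynamic} maintains one level, and Section~\ref{sec:hierarchy} assembles the hierarchy. Supporting proofs appear in Appendices~\ref{app:missing} and~\ref{app:tools}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Plane graphs.}
Graphs may have loops and parallel edges. A plane graph is given by the cyclic order of edge ends at each vertex, and each component is embedded in its own sphere. A vertex set $P$ of a graph $X$ is \emph{connected} if $X[P]$ is connected. A \emph{$\Delta$-sphere} is a connected plane graph whose degrees and face lengths are at most $\Delta$.

\paragraph{Flags, updates and queries.}
Each edge of the input has four \emph{flags}, one for each choice of an end and a side, and each flag has a label that fits in a word. Isolated vertices are ignored. The involution $\sigma_0$ changes the end of a flag, $\sigma_2$ changes its side, and $\sigma_1$ moves it across its corner to the next edge. Joining each flag $x$ to $\sigma_c(x)$ by an edge of colour $c$ gives the \emph{flag graph}. This is a cubic plane graph whose faces are its two-coloured cycles.

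An \emph{isomorphism} between two components is a bijection of their flags that preserves labels and commutes with $\sigma_0,\sigma_1,\sigma_2$. It may reverse the orientation. A \emph{query} $(x,y)$ asks whether an isomorphism from the component of $x$ to the component of $y$ takes $x$ to $y$. The two components may coincide.

A \emph{local update} creates or deletes $\O(1)$ edges, changes $\O(1)$ labels, and changes $\O(1)$ successors in the cyclic orders, so that the graph remains plane. Examples are inserting, deleting or contracting an edge, splitting a vertex, and identifying vertices of different components.

\paragraph{Port graphs.}
A \emph{port graph} $G$ has labelled vertices and named edges, with $\O(1)$ edges at each vertex, all having distinct names. A \emph{morphism} on $Z\subseteq V(G)$ is a label-preserving map $Z\to V(G)$ that sends each edge of $G[Z]$ to an edge with the same name. Two morphisms on a connected set that agree at one vertex are equal. We call this fact \emph{rigidity}.

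\paragraph{Conventions.}
Fix a small constant $\eta>0$, and let $K$ be the least power of two with $K\ge n^\eta$. Constants may depend on $\eta$ and on the degree bounds in force, but the exponent in $K^{\O(1)}$ is always absolute. We work on a word RAM and implement dictionaries by balanced trees. After every $n$ updates we discard everything and rebuild the current graph by edge insertions. It thus suffices to handle one \emph{phase} of $\O(n)$ updates, starting from the empty graph, with any number of queries.

\section{Isomorphism with a Consistent Hierarchy}\label{sec:compare}

Throughout this section $G$ is a dynamic port graph. Planarity plays no role here.

\begin{definition}\label{def:hierarchy}
A \emph{consistent hierarchy} of $G$ is a sequence of partitions of $V(G)$ into connected \emph{cells}, at levels $0,\dots,L$. Level $0$ consists of singletons, and each cell of level $i\ge1$ is a union of cells of level $i-1$, its \emph{children}. For constants $L$ and $C\ge2$ the following must hold.
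\begin{enumerate}
\item \textbf{Consistency.} Under any isomorphism between components of $G$, the image of a cell meets at most $C$ cells of the same level.
\item \textbf{Sparsity.} Each cell has at most $CK$ children and is adjacent to at most $C$ cells of its level. Each component has at most $C$ cells of level $L$.
\end{enumerate}
\end{definition}

An update \emph{modifies} a cell if the cell is new, contains a new cell, or contains a vertex whose label or incident edges changed. Suppose that the hierarchy is maintained explicitly, with $m\le n^2$ modifications during the phase. We keep the history of each parent pointer, so the cells that contained a vertex at any past time can be found in $\O(\log n)$ time. Each cell has a \emph{base} vertex, chosen as the base of one of its children, which is kept until the cell is modified.

\paragraph{Charts and links.}
For a cell $A$ of level $i$, let $B(A,r)$ be the union of the level-$i$ cells that are reachable from $A$ by a chain of at most $r$ cells, counting $A$ itself. Thus $B(A,1)=A$, and $B(A,2)$ also contains the neighbours of $A$. With a constant $\ell$ to be fixed below, put
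\[
\Lambda_0=1,\qquad \Lambda_i=C^{\,1+\Lambda_{i-1}^{\ell}},\qquad R_i=2\Lambda_i^{2\ell}.
\]
The cell $A$ receives a new \emph{chart} whenever a cell of $B(A,R_i)$ is modified. While a chart is current, this ball, its induced subgraph and all cells inside it stay fixed. We regard the chart as a frozen copy of these data, with \emph{core} $A$. Charts are never deleted, and there are $\O(m)$ of them.

A morphism on a union of level-$i$ cells is \emph{$\Lambda$-tame} if, for every $j\le i$, the image of each level-$j$ cell in its domain meets at most $\Lambda$ cells of level $j$. Consider two charts of level $i$ that are current at the same time, with cores $A$ and $A'$. A \emph{link} between them is a pair of $\Lambda_i$-tame morphisms, $\varphi$ on $B(A,R_i)$ and $\varphi'$ on $B(A',R_i)$, such that $\varphi(x)=y$ and $\varphi'(y)=x$ for some $x\in A$ and $y\in A'$. A \emph{route} is a walk along links. It acts on vertices by composition, and $\rho^{-1}$ denotes the reverse of a route $\rho$. The links of a route may date from different times.

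\begin{lemma}\label{lem:route}
Let $\rho$ be a route of at most $\ell$ links of level $i$, from a chart with core $A$ to a chart with core $A'$, and let $r\le 2\Lambda_i^\ell$. Then $\rho$ defines a $\Lambda_i^\ell$-tame morphism from $B(A,r)$ into $B(A',r\Lambda_i^\ell)$, and $\rho^{-1}\circ\rho$ is the identity on $B(A,r)$.
\end{lemma}
\begin{proof}
Consider a single link, and let $s\Lambda_i\le R_i$. The image of a chain of $s$ cells that starts at the core is connected, contains $y$, and meets at most $s\Lambda_i$ cells. So $\varphi$ maps the ball of radius $s$ into the ball of radius $s\Lambda_i$ of the other chart, where everything is frozen. The morphism $\varphi'\circ\varphi$ fixes $x$, and is the identity on the ball of radius $s$ by rigidity. We apply this to the links of $\rho$ in turn. The radii stay at most $R_i$, and the tameness constants multiply.
\end{proof}

\paragraph{Connecting charts.}
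We first find some short route between two charts, ignoring where it sends individual vertices. The method is a deterministic form of the clustering used for streaming spanners~\cite{Baswana08,Elkin11}.

\begin{lemma}\label{lem:connect}
There is a structure that, given two charts of the same level, either returns a route between them of at most $\ell_0$ links or reports a \emph{miss}. After a miss it may be handed a link between the two charts. Each operation takes $\O(\log n)$ time, except for $\O(K\log n)$ time when a link is handed over. At most $\O(Km)$ links are handed over, and the constant $\ell_0$ depends only on $\eta$.
\end{lemma}
\begin{proof}
Let $d_0=0$ and $d_{j+1}=2d_j+2$. Each chart $\alpha$ has a rank, initially $0$. For every $j$ up to its rank, it has a \emph{$j$-leader} and a route to it of length at most $d_j$. It also has a table of at most $K$ charts that are $j$-leaders, with routes of length at most $d_j+1$. Every chart is its own $0$-leader.

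Given $\alpha$ and $\alpha'$, assume that $\alpha$ has the smaller rank $j$, and let $\gamma$ be the $j$-leader of $\alpha'$. If $\gamma$ is in the $j$th table of $\alpha$, we return the route through $\gamma$. Otherwise we report a miss, and use the link that we receive to insert $\gamma$ into this table.

When the table reaches $K$ entries, the rank of $\alpha$ increases. If some entry has already been \emph{claimed} at rank $j$ by a chart $\alpha''$, then $\alpha''$ becomes the $(j+1)$-leader of $\alpha$. The route through that entry has length at most $2d_j+2$. Otherwise $\alpha$ claims all $K$ entries and becomes its own $(j+1)$-leader. The claimed sets are disjoint, so there are $\O(m/K^j)$ $j$-leaders. Hence ranks are $\O(1/\eta)$. Each link fills a table entry, which gives the bound on their number.
\end{proof}

We fix $\ell=2^L(\ell_0+1)$.

\paragraph{Sifting.}
The procedure $\Match(A,y)$ receives a level-$i$ cell $A$ with base $x$, and a vertex $y$. Let $\alpha$ be the current chart of $A$, and let $\alpha'$ be that of the level-$i$ cell containing $y$. The procedure either returns a route of at most $\ell$ links from $\alpha$ to $\alpha'$ that takes $x$ to $y$, or \emph{rejects}. It rejects only if no isomorphism of components takes $x$ to $y$. At level $0$ it builds a link directly by following edge names, and rejects if this fails.

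For $i\ge1$, the chart $\alpha$ has a table indexed by cells $Z$ of levels below $i$. The entry $\theta_Z$, if present, is a closed route at $\alpha$ with $\theta_Z(x)\in Z$. The procedure runs as follows.
\begin{enumerate}
\item Request a route $\rho$ from $\alpha'$ to $\alpha$ by Lemma~\ref{lem:connect}. On a miss, build a link from $\alpha$ to $\alpha'$ that takes $x$ to $y$, hand it over, and return it.
\item For $j=i-1,\dots,0$, let $Z$ be the level-$j$ cell containing $\rho(y)$. If $\theta_Z$ is present, replace $\rho$ by $\theta_Z^{-1}\circ\rho$. If not, we also speak of a miss. In that case build a link $\lambda$ from $\alpha$ to $\alpha'$ that takes $x$ to $y$, store $\theta_Z=\rho\circ\lambda$, and return $\lambda$.
\item Return $\rho^{-1}$.
\end{enumerate}

\begin{lemma}\label{lem:sift}
All these routes have at most $\ell$ links, the returned route takes $x$ to $y$, and the table of each chart has $\O(K)$ entries.
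\end{lemma}
\begin{proof}
If $\rho$ always has at most $s$ links before an iteration, then the entries stored in that iteration have at most $s+1$ links, and afterwards $\rho$ has at most $2s+1$. This gives the bound $\ell$. In particular, $\rho(y)$ always lies in $B(A,\Lambda_i^\ell)$, so Lemma~\ref{lem:route} applies to $\theta_Z^{-1}$ on all of $Z$.

The set $\theta_Z^{-1}(Z)$ is connected and meets at most $\Lambda_i^\ell$ cells of level $j$. It contains both $x$ and the new value of $\rho(y)$. So after iteration $j$ this value lies in one of $\O(1)$ level-$j$ cells, which depend only on $\alpha$. The same holds with $j=i$ before the first iteration. Each iteration therefore has $\O(K)$ possible cells $Z$. For $j=0$ the cell $Z$ is a singleton, so at the end $\rho(y)=x$.
\end{proof}

\paragraph{Building a link.}
The procedure $\Spread$ receives a connected union $Z$ of level-$j$ cells, and an intended image for the base of one of them. It visits the cells of $Z$ in breadth-first order. At a cell $Q$ whose base has intended image $y_Q$, it calls $\Match(Q,y_Q)$ and obtains a route $\rho_Q$. For each neighbour $Q'\subseteq Z$ it evaluates $\rho_Q$ at the base of $Q'$. This value defines $y_{Q'}$ if that is still unset, and otherwise $\Spread$ rejects if the two differ.

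Suppose that $\Spread$ does not reject. Since $\rho_Q$ is a morphism on $B(Q,2)$, rigidity shows that it agrees with $\rho_{Q'}$ on $Q'$. Every edge of $G[Z]$ lies within some $B(Q,2)$. Hence the restrictions $\rho_Q|_Q$ together form a morphism on $Z$.

To build a level-$i$ link that takes $x$ to $y$, run $\Spread$ over the level-$(i-1)$ cells of $B(A,R_i)$, starting at the child with base $x$. The reverse of the first route obtained gives an intended preimage for the base of the level-$(i-1)$ cell containing $y$. Starting there, run $\Spread$ over $B(A',R_i)$, where $A'$ is the core of $\alpha'$. By rigidity the second morphism takes $y$ to $x$.

Both morphisms satisfy the tameness condition below level $i$, with constant $\Lambda_{i-1}^\ell\le\Lambda_i$. For each level-$i$ cell in either domain, we check that the images of the bases of its children lie in at most $C$ cells of level $i$, and reject otherwise. The image of a child is connected and meets at most $\Lambda_{i-1}^\ell$ cells. So the image of the whole cell meets at most $C\cdot C^{\Lambda_{i-1}^\ell}=\Lambda_i$ cells, and we have a link.

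If an isomorphism $g$ takes $x$ to $y$, then by induction and rigidity all the computed maps are restrictions of $g$ or $g^{-1}$. All checks then succeed, the last one by Consistency. Thus a rejection is always justified.

A link is stored as its creation time and its two tables of routes. To evaluate it at a vertex, we find the level-$(i-1)$ cell that contained the vertex at that time and evaluate at most $\ell$ links of level $i-1$. This takes $\O(\ell^i\log n)=\O(\log n)$ time.

\paragraph{Query processing.}
Given $(x,y)$, we start with the intended image $y$ for $x$. For $i=1,\dots,L$, we run $\Spread$ over the children of the level-$i$ cell containing $x$, which gives the intended image of its base. We then run $\Spread$ over the level-$L$ cells of the component. Finally, we repeat all this with $x$ and $y$ exchanged. A rejection anywhere ends the query with a negative answer. Otherwise we have morphisms between the two components in both directions, exchanging $x$ and $y$. They are mutually inverse by rigidity, so the answer is positive.

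A call to $\Match$ without a miss takes $\O(\log n)$ time. A miss takes $\O(K\log n)$ time, not counting misses in its recursive calls. By Lemmas~\ref{lem:connect} and~\ref{lem:sift}, $\O(Km)$ misses are completed during the phase. A rejection interrupts at most one miss per level. We have proved the following.

\begin{lemma}\label{lem:compare}
Given a consistent hierarchy that undergoes $m\le n^2$ cell modifications, $q$ queries can be answered deterministically in total time $\O(mK^2\log n+qK\log n)$, using $\O(mK^2)$ additional words. An isomorphism that was found can be evaluated in $\O(\log n)$ time.
\end{lemma}

\section{Compact Sets}\label{sec:compact}

We now describe the sets that will serve as cells. Graphs in this section are disjoint unions of $\Delta$-spheres. Vertices have weights in $[0,1]$, equal to $1/K$ unless stated otherwise, and $w(U)$ is the total weight of $U$.

\begin{definition}
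A vertex set $S$ of $X$ is \emph{$E$-simple} if it has a \emph{certificate} $(U,f)$, where $U\supseteq S$ and $f\colon V(X)\to[0,1]$, such that:
\begin{enumerate}
\item $f=1$ on $S$ and $f=0$ outside $U$;
\item the \emph{energy} $\sum_{uv\in E(X)}(f(u)-f(v))^2$ is at most $E$;
\item $w(U)\le E$, and at most $E$ components of $X-U$ have a neighbour in $U$.
\end{enumerate}
A set is \emph{$E$-compact} if it is connected and is a union of at most $E$ sets that are $E$-simple. It is \emph{compact} if it is $E$-compact for a constant $E$.
\end{definition}

Singletons are $\Delta$-simple, and subsets of simple sets are simple. Hence a connected subset of a union of $\O(1)$ compact sets is compact. With uniform weights, a compact set has $\O(K)$ vertices. A certificate can always be restricted to one component.

\subsection{Changing the Graph}

A \emph{step} is a change of $X$ that \emph{touches} $\O(1)$ vertices. A vertex is touched if it is created or deleted, or if its cyclic list of edges changes. For a connected set $P$, a \emph{hole} is a face of $X[P]$ that is not a face of $X$, and the \emph{rim} of $P$ consists of the vertices on its holes. As long as $P$ is untouched, $X[P]$ and its holes do not change.

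\begin{lemma}\label{lem:robust}
\begin{enumerate}
\item[(a)] Removing $\O(1)$ vertices from $S$ and $U$, and setting $f$ to zero on them, increases the constant of a certificate by $\O(1)$.
\item[(b)] If $S$ is compact before a step, then its untouched vertices form $\O(1)$ compact sets after the step. The same holds with ``before'' and ``after'' exchanged.
\item[(c)] If $U\subseteq P$ avoids the rim of $P$, then whether $(U,f)$ is a certificate with a given constant does not depend on what is drawn inside the holes of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), each vertex adds at most $\Delta$ to the energy and at most one component. For (b), remove the touched vertices by (a). The step then changes $\O(1)$ edges, none of them incident to $U$, and so changes the number of components by $\O(1)$. For (c), everything inside a hole is joined within that hole to its boundary. This boundary is connected and disjoint from $U$.
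\end{proof}

A \emph{$c$-correspondence} between connected graphs $X$ and $X'$ is a relation between their vertices with two properties, required in both directions. Every vertex has between $1$ and $c$ partners, and partners of equal or adjacent vertices are at distance at most $c$. The next lemma is proved in Appendix~\ref{app:transfer}.

\begin{lemma}\label{lem:transfer}
Let $X$ and $X'$ have bounded degrees, uniform weights and a $c$-correspondence, for a constant $c$. If $S$ is compact in $X$, then the vertices within distance $c$ of the partners of $S$ form a compact set in $X'$. In particular, a neighbourhood of constant radius of a compact set is compact.
\end{lemma}

\subsection{Covering by Tiles}

Let $Y$ be a weighted $\Delta$-sphere with at least one edge, and let $z$ be a vertex. Appendix~\ref{app:tools} shows how to compute in polynomial time a plane drawing of $Y$ of diameter at most $1$, with $z$ on the unbounded face, that has the following properties. Here faces are closed sets, and $c>0$ depends only on $\Delta$.
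\begin{enumerate}
\item[(D1)] For every disk of radius $r$, the faces $F$ meeting it satisfy $\sum_F\min(\diam F,r)^2\le r^2/c$.
\item[(D2)] If a disk of radius $r\le c$ contains two vertices, then every face meeting it has diameter at most $r/c$. In particular, the unbounded face does not meet it.
\end{enumerate}

The weight of a region is the weight of the vertices drawn in it. For a region $Q$, let $V[Q]$ be the set of vertices of the faces that meet $Q$. Intersecting faces share a vertex, so $V[Q]$ is connected whenever $Q$ is.

Write $D(p,r)$ for a closed disk and $D^\circ(p,r)$ for an open one. A \emph{band} is a set $Q=D(p,r)\setminus D^\circ(q,s)$ with $s\ge0$, and its \emph{dilation} is $tQ=D(p,tr)\setminus D^\circ(q,s/t)$. Disks are bands with $s=0$. Every nonempty band is connected.

\begin{lemma}\label{lem:band}
There is a constant $a\ge\Delta$, depending only on $\Delta$, with the following property. If $Q$ is a nonempty band with $w(2Q)\le2$, then $V[Q]$ is $a$-compact, by certificates whose sets $U$ lie in $V[2Q]$.
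\end{lemma}
\begin{proof}
Let $f_1(v)$ be $1$ for $|v-p|\le5r/4$, be $0$ for $|v-p|\ge7r/4$, and be linear in $|v-p|$ in between. Similarly, let $f_2(v)$ rise from $0$ at $|v-q|=5s/8$ to $1$ at $|v-q|=7s/8$. If $s=0$, put $f_2=1$ and ignore all references to $q$. An edge on which $f_1$ varies lies on a face $F$ meeting $D(p,2r)$, and the variation is at most $\min(1,2\diam F/r)$. By (D1) the energy of $f_1$ is $\O(1)$. The same argument applies to $f_2$.

Call a face \emph{big} if it meets $D(p,2r)$ and has diameter above $r/4$, or meets $D(q,s)$ and has diameter above $s/8$. By (D1), only $\O(1)$ vertices lie on big faces. Let $f$ be $0$ on these vertices and $\min(f_1,f_2)$ elsewhere. Then $f=1$ on the remaining vertices of $V[Q]$. Also, $f=0$ on the two connected sets $V[\{u:|u-p|\ge2r\}]$ and $V[D(q,s/2)]$. Let $U$ be the complement of their union. Its vertices are drawn in $2Q$, so $(U,f)$ is a certificate. The vertices of $V[Q]$ on big faces are covered by singletons.
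\end{proof}

A \emph{tile} is an $a$-compact set $T$ that has certificates whose sets $U$ all lie in one $a$-compact set $T^+\supseteq T$. Singletons are tiles. Call a band $Q$ \emph{light} if $w(4Q)\le2$. Applying Lemma~\ref{lem:band} to $Q$ and to $2Q$ shows that $V[Q]$ is a tile for every nonempty light band.

\begin{lemma}[Covering]\label{lem:cover}
For every $E$ there is a constant $N_E$ with the following property. Given a weighted $\Delta$-sphere $Y$ and a vertex $z$, one can compute in polynomial time a set that contains every $E$-compact set through $z$ and is covered by $N_E$ tiles.
\end{lemma}
\begin{proof}
We build a tree of disks with root $D(z,1)$, by a variant of the shrinking step of balanced box decompositions~\cite{AMNSW98}. Each disk $B=D(p,r)$ is assigned a light band. If $w(8B)\le2$, then $B$ is a leaf and its band is $B$ itself.

Otherwise, let $r^*$ be the least power of two (with an integer exponent) such that $w(8B\setminus D(q,r^*))\le1$ for some vertex $q$. It exists because weights are at most $1$. The band of $B$ is $B\setminus D^\circ(q,8r^*)$, which is light. Put $r'=\min(r,r^*)/128$. The children of $B$ are the $\O(1)$ disks of radius $r'$, centred on the grid $r'\mathbb Z^2$, that meet both $B$ and $D(q,8r^*)$. They cover the rest of $B$. Each child $B'$ satisfies $8B'\subseteq8B$ and
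\begin{equation}\label{eq:zone}
w(8B\setminus8B')>1.
\end{equation}
Indeed, if \eqref{eq:zone} failed, then $8B'$ would contain a vertex $q'$ and lie in $D(q',r^*/2)$, contradicting the choice of $r^*$.

We output the vertices in the bands of depth at most $t$, for a constant $t$ depending on $E$ and $\Delta$. Suppose that an $E$-compact set $S$ contains $z$ and a vertex $v$ that is not output. We will bound $t$. There is a path $B_0,\dots,B_{t+1}$ in the tree whose disks all contain $v$. Let $r_k$ be the radius of $B_k$, so that $r_{k+1}\le r_k/128$ and
\[
D(v,7r_k)\subseteq8B_k\subseteq D(v,9r_k).
\]
For $k\le t$, \emph{zone} $k$ is $8B_k\setminus8B_{k+1}$, and \emph{ring} $k$ consists of the circles around $v$ with radii in $[10r_k,20r_k]$. A connected subgraph with vertices in zones $i$ and $j$ crosses ring $k$ whenever $i+2\le k\le j$.

Let $(U,f)$ be one of the at most $E$ certificates of $S$. By \eqref{eq:zone}, $U$ contains all the vertices of at most $E$ zones. Also, $Y-U$ has at most $E$ components, and each crosses every ring from its first zone to its last, except possibly the first two. So all but $3E$ rings are crossed by a connected subgraph on which $f=0$. Furthermore, $D(v,20r_k)$ contains two vertices. By (D2) it does not contain $z$ once $k$ exceeds a constant $k_0$, and then $S$ crosses ring $k$. Thus at least $t-k_0-3E^2$ rings with $k>k_0$ are \emph{good}: they are crossed by $S$, and by a zero set of each certificate.

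For a face $F$, let $o(F)$ be the sum, over the certificates, of the oscillation of $f$ on the vertices of $F$. The energy bounds give $\sum_Fo(F)^2=\O(E^3)$. Consider a circle of a good ring $k$. It meets an edge with an endpoint in $S$, where some certificate has value $1$. It also meets an edge on which that same certificate vanishes. The faces along the circle join these two edges, so their values $o(F)$ sum to at least $1$. Integrating over the radius gives
\[
10r_k\le\sum_{F\text{ meets ring }k}o(F)\min(\diam F,10r_k).
\]
By Cauchy--Schwarz and (D1), the faces meeting ring $k$ have $\sum o(F)^2=\Omega(1)$. A face that meets good rings $k<k'$ has diameter at least $10r_k-20r_{k'}$, and at most $20r_{k'}/c$ by (D2). So each face meets $\O(1)$ good rings. Therefore $t=\O(E^3)$, and any larger constant $t$ proves the lemma.
\end{proof}

We also need a global count, which is proved in Appendix~\ref{app:count}.

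\begin{lemma}\label{lem:count}
A $\Delta$-sphere with $N$ vertices and uniform weights is covered by $\O(1+N\log N/K)$ tiles.
\end{lemma}

\subsection{Finding Compact Sets Locally}

From now on the weights in $X$ are uniform. The \emph{halo} of a tile $T$ is the set of vertices within distance $\Delta$ of $T^+$. By Lemma~\ref{lem:transfer}, all halos are $h$-compact for a constant $h$. Every face at a vertex of $T^+$ lies within the halo. Hence $T^+$ avoids the rim of any connected set that contains the halo. By Lemma~\ref{lem:robust}(c), \emph{a tile is $a$-compact throughout any time interval in which its halo is untouched}.

\begin{lemma}\label{lem:near}
For every $E$ there are constants $E'$ and $b$ with the following property. Given a vertex $z$ and a connected set $P$ that contains every $E'$-compact set through $z$, one can compute in time $|P|^{\O(1)}$ a set $\Near_E(z)\subseteq P$ that contains every $E$-compact set through $z$. This set is $b$-compact for as long as $P$ is untouched.
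\end{lemma}
\begin{proof}
Obtain $Y$ from $X[P]$ by triangulating each hole of length above $3$ in a zigzag, with at most two chords per corner. Then $Y$ is a $3\Delta$-sphere. Give the rim vertices weight $1$, and all others weight $1/K$.

Let $S$ be an $E$-compact set through $z$ in $X$. By Lemma~\ref{lem:cover} it is covered by $N_E$ tiles that meet it. The union of $S$ with the halo of such a tile is $E'$-compact for a suitable $E'$, and so lies in $P$. By Lemma~\ref{lem:robust}(c), the certificates of these tiles are valid in $Y$. Hence $S$ is compact in $Y$, with a constant depending only on $E$ and $\Delta$.

Apply Lemma~\ref{lem:cover} to $Y$ with this constant, and return the component of $z$ in the subgraph of $X$ induced by the output. The output is covered by $\O(1)$ simple sets of $Y$. The set $U$ of each certificate contains $\O(1)$ rim vertices, because they have weight $1$. Remove them by Lemma~\ref{lem:robust}(a), and cover them by singletons. By Lemma~\ref{lem:robust}(c), the resulting certificates are valid in $X$ while $P$ is untouched.
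\end{proof}

It is important that $b$ does not depend on the size of $P$.

\section{Dynamic Selection of Cells}\label{sec:dynamic}

This section maintains one level of the hierarchy. The next level works on a quotient graph, given by the following lemma. Its proof is in Appendix~\ref{app:quotient}.

\begin{lemma}\label{lem:quotient}
Let $X$ be a plane graph of bounded degree, partitioned into connected cells, each adjacent to $\O(1)$ others. There is a plane \emph{quotient} of bounded degree whose vertices are the cells, in which two distinct cells are adjacent exactly when they are adjacent in $X$. Each of its faces arises from a face of $X$, and is no longer than the number of uncontracted edges on that face. The cyclic list of a cell depends only on the cell and its neighbours, and is computable in time polynomial in their sizes.
\end{lemma}

\begin{lemma}\label{lem:level}
Let $\beta\le K$ be an integer with $\beta=n^{\Omega(1)}$. Let $X$ be initially empty and undergo $m\le n^2$ steps, remaining a union of $\Delta$-spheres. In total time $mK^{\O(1)}$ one can deterministically maintain a partition of $X$ such that:
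\begin{enumerate}
\item every cell is compact, and every compact set meets $\O(1)$ cells;
\item a component with $N$ vertices has $\O(1+N\log N/K)$ cells;
\item the quotient changes by $\O(\beta m)$ steps, each replacing $\O(1)$ cells, and after each of them it is a union of $\O(1)$-spheres.
\end{enumerate}
\end{lemma}

\subsection{Maintaining a Cover}

We maintain a set of \emph{centres}. A centre $z$ has a birth time and a \emph{territory} $\Near_a(z)$, computed at birth. It also has a \emph{guard}, which is the set $P$ used in that computation. Guards will be compact at birth.

Many distant steps can gradually change which sets are compact. We therefore revisit old steps on a base-$\beta$ schedule, in the spirit of~\cite{BS80,NSW17}. Number the steps $t=1,2,\dots$, and note that $t$ has $\O(1)$ digits in base $\beta$. Let $\beta^k$ be the largest power of $\beta$ dividing $t$, and let $t^-$ be $t$ with its last nonzero digit replaced by zero. After step $t$ we do the following.
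\begin{enumerate}
\item Remove every centre whose guard contains a vertex touched by this step.
\item Remove every centre born at a time in $(t-\beta^k,t)$.
\item For every existing vertex $u$ that was touched at a time in $(t^-,t]$, remove all centres in $\Near_h(u)$.
\item While some vertex lies in no territory, make it a centre.
\end{enumerate}
Afterwards the territories cover $X$. They are all $b$-compact, by rule~1 and Lemma~\ref{lem:near}.

\begin{lemma}\label{lem:packing}
After each step is processed, every tile contains $\O(1)$ centres. Consequently, every compact set meets $\O(1)$ territories.
\end{lemma}
\begin{proof}
Let $M_0=0$ and $M_j=N_aM_{j-1}+1$. We prove by induction on $j$ that if $t$ has $j$ nonzero digits, then a tile $T$ at time $t$ contains at most $M_j$ centres.

Suppose first that the halo of $T$ contains a vertex $u$ touched in $(t^-,t]$. Then $T\subseteq\Near_h(u)$, so all centres in $T$ were born at time $t$. The territory of the first of them contains $T$, so there is no second one.

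Otherwise $T$ is $a$-compact throughout $[t^-,t]$. At time $t^-$ it is covered by $N_a$ tiles, and so it contains at most $N_aM_{j-1}$ centres born by then. Among its surviving centres born later, the territory of the earliest contains $T$. Hence there is at most one such centre.

Finally, let $S$ be compact and let $v\in S$. The centre of a territory that meets $S$ lies in a compact set through $v$. By Lemma~\ref{lem:cover}, all these centres lie in $\O(1)$ tiles.
\end{proof}

\paragraph{Computing $\Near$.}
Immediately after step $t$, repair the previous cover as follows. Replace each of the $\O(1)$ territories that contain a touched vertex by the components of its untouched part. Add the existing touched vertices as singletons, and call the resulting family $\mathcal F$. By Lemmas~\ref{lem:robust}(b) and~\ref{lem:packing}, $\mathcal F$ covers $X$ by compact sets, and every compact set meets $\O(1)$ of them.

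Join two members of $\mathcal F$ if they intersect or are adjacent. By Lemma~\ref{lem:transfer}, this graph has bounded degree. Every $E'$-compact set through $z$ is covered by members within a constant distance of a member containing $z$. The union $P$ of all members within this distance is compact, and can be used in Lemma~\ref{lem:near}. Thus a call to $\Near$ takes $K^{\O(1)}$ time. The constants are not circular, since the bounds in Lemma~\ref{lem:packing} do not depend on the compactness constant of the guards.

\begin{lemma}\label{lem:births}
In total, $\O(\beta m)$ centres are born and $\O(\beta m)$ calls to $\Near$ are made.
\end{lemma}
\begin{proof}
Say that a time has \emph{order} $k$ if $\beta^k$ is the largest power of $\beta$ dividing it. Rule~2 removes a centre born at a time of order $k$ no later than the next multiple of $\beta^{k+1}$. So the living centres have $\O(\beta)$ distinct birth times. Among centres born at the same time, only $\O(1)$ have a given vertex in their guards. This follows from Lemmas~\ref{lem:cover} and~\ref{lem:packing}, applied at that time. Hence rule~1 removes $\O(\beta)$ centres per step.

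Let $\kappa_t$ centres be removed by rule~2 at time $t$. An uncovered vertex is either touched or lies in a removed territory. Each territory removed by rule~1 or~2 is covered, as far as it still exists, by $\O(1)$ tiles. All territories removed by rule~3 because of one vertex $u$ lie in compact sets through $u$, and so are together covered by $\O(1)$ tiles. Each tile receives at most one new centre. The number of births at time $t$ is therefore $\O(\beta+\kappa_t+t-t^-)$.

There are at most $m/\beta^k$ times of order $k$, and each has $t-t^-<\beta^{k+1}$. Thus $\sum_t(t-t^-)=\O(\beta m)$, which bounds the calls made by rule~3. At a time of order $k$, rule~2 removes only centres born at times of smaller order. If $n_k$ counts the births at times of order $k$, then $n_k=\O(\beta m+\sum_{j<k}n_j)$. There are $\O(1)$ orders, and the lemma follows.
\end{proof}

Each vertex stores the territories and guards that contain it, and rule~4 examines only touched vertices and removed territories. The total time is $mK^{\O(1)}$.

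\subsection{From a Cover to a Partition}

We pass from one cover to the next in small changes. First we switch to $\mathcal F$, together with the step in $X$. Then we insert the new territories one at a time. Finally, we delete the obsolete sets one at a time. Each intermediate family covers $X$ by compact sets, and every compact set meets $\O(1)$ of its members. When a set is inserted, it receives a colour different from those of the sets it intersects. A constant number $\chi$ of colours suffices.

The partition is defined in $\chi$ rounds. In round $j$ we process each set $B$ of colour $j$; these sets are disjoint. If no vertex of $B$ has been assigned, then $B$ starts a new cell. Otherwise each component of the unassigned part of $B$ has a previously assigned neighbour in $B$. It joins the cell of the least such neighbour.

Each cell is connected, and lies within $\chi$ intersections of the set that started it. So cells are compact. Distinct cells are started by distinct sets, so a compact set meets $\O(1)$ cells. By Lemma~\ref{lem:transfer}, each cell is adjacent to $\O(1)$ others, and Lemma~\ref{lem:quotient} applies. Once a step is fully processed there are at most as many cells as centres, so Lemmas~\ref{lem:count} and~\ref{lem:packing} bound their number.

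The cell to which a vertex is assigned depends only on the sets within $\O(\chi)$ intersections of it. A small change therefore replaces $\O(1)$ cells, touches $\O(1)$ vertices of the quotient, and takes $K^{\O(1)}$ time. By Lemma~\ref{lem:births} there are $\O(\beta m)$ small changes. This proves Lemma~\ref{lem:level}.

\section{Hierarchy Construction}\label{sec:hierarchy}

The flag graph has bounded degree, but its faces may be long. We first fill these faces, in a way that commutes with isomorphisms.

\paragraph{Towers.}
Let $H=\lceil\log_2 4n\rceil$. Inside each two-coloured cycle of the flag graph, draw $H$ concentric copies of the cycle, at \emph{heights} $1,\dots,H$. Join each copy of a flag to its copy at the previous height, where height $0$ is the flag itself. Copied edges keep their colours as names. A new vertex is labelled by its height and its pair of colours, and the edge below it has the same name. These labels are distinct from the labels of flags.

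The result is a plane port graph $G$ with $\O(n\log n)$ vertices. Isomorphisms between components of the input correspond exactly to isomorphisms between components of $G$. All faces of $G$ are quadrilaterals, except for the cycles at height $H$.

\paragraph{Updating the towers.}
We simulate a local update by $\O(\log n)$ steps. Call a flag \emph{affected} if it is created or deleted, or if one of its three neighbours changes. Cutting the edges at affected flags divides $\O(1)$ two-coloured cycles into $\O(1)$ paths. Apart from created and deleted flags, these paths are the same before and after the update.

For $j=H,\dots,1$, replace the copy at height $j$ of each such cycle by the copies of its paths, and close each path into a cycle by a new edge. This touches $\O(1)$ vertices and keeps the graph plane. Between heights $j-1$ and $j$, the quadrilaterals at the cuts merge into one face of constant length. When this has been done for $j=1$, the update of the flag graph is a single step. The only exception concerns the towers over deleted or created flags. These are paths with a loop at each height, and we remove or add them one height at a time. We then run the first process backwards for the new cycles. Queries are asked only after all these steps.

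\paragraph{The lower levels.}
Let $L_0$ be the least integer with $K^{L_0}\ge2^H$. At levels $1,\dots,L_0$ the flags remain singletons, and the other cells are arcs of the cycles in the towers. Put $\mu_{j,i}=\min(2^j,K^i)$ and $k=\mu_{j,i}/\mu_{j,i-1}$. A level-$i$ arc at height $j$ consists of between $k$ and $2k-1$ consecutive arcs of level $i-1$. A cycle that has fewer than $k$ such arcs forms a single cell. After a step we regroup $\O(1)$ arcs at each level, absorbing a neighbouring arc when a group is too small.

By induction, a level-$i$ arc at height $j$ has length at most $2^i\mu_{j,i}$. Its length is at least $\mu_{j,i}$ unless it is a whole cycle. So each arc is adjacent to $\O(1)$ cells, also in the intermediate graphs above. An isomorphism preserves heights and cycles, so the image of an arc meets $\O(1)$ arcs. This gives Consistency up to level $L_0$.

Let $X_0=G$, and let $X_i$ be the quotient of $X_{i-1}$ by the cells of level $i$. A step in $X_{i-1}$ causes one step in $X_i$, in $K^{\O(1)}$ time. Each cycle at height $H$ is a single cell of level $L_0$, so at most one of its edges escapes contraction or deletion. Hence $X_{L_0}$ is always a union of $\O(1)$-spheres. It undergoes $\O(n\log n)$ steps during the phase.

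\paragraph{The upper levels.}
Let $L_1=\lceil2/\eta\rceil$, $L=L_0+L_1$ and $\beta=\lceil K^{1/L_1}\rceil$. For $i=L_0,\dots,L-1$, apply Lemma~\ref{lem:level} to $X_i$. Its partition defines level $i+1$, and its quotient is $X_{i+1}$. Each level undergoes $\O(\beta^{L_1}n\log n)=\O(Kn\log n)$ steps, which is at most $n^2$ for small $\eta$ and large $n$.

Each cell has $\O(K)$ children and $\O(1)$ neighbours. Each application reduces the size of a component from $N$ to $\O(1+N\log n/K)$. So components have $\O(1)$ cells at level $L$, and Sparsity holds.

\begin{lemma}
The hierarchy satisfies Consistency at every level.
\end{lemma}
\begin{proof}
Assume Consistency at a level $i\ge L_0$, with constant $C$. Let $g$ be an isomorphism between two components of $G$, and let $X$ and $X'$ be the corresponding components of $X_i$. Make $A\in V(X)$ and $A'\in V(X')$ partners if $g(A)\cap A'\ne\emptyset$. By Consistency for $g$ and $g^{-1}$, every cell has between $1$ and $C$ partners. The image of two adjacent cells is connected and meets at most $2C$ cells. So this relation is a $2C$-correspondence.

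A cell of level $i+1$ is compact in $X$. By Lemma~\ref{lem:transfer}, the partners of its children lie in a compact set of $X'$. By Lemma~\ref{lem:level}, that set meets $\O(1)$ cells of level $i+1$.
\end{proof}

\paragraph{Conclusion.}
We maintain a consistent hierarchy of $G$ in $nK^{\O(1)}$ time per phase. Each step modifies $\O(1)$ cells and their ancestors, so there are $\O(Kn\log n)$ modifications. By Lemma~\ref{lem:compare}, the amortized time per operation is $K^{\O(1)}$ and the space is $nK^{\O(1)}$. The exponent of $K$ does not depend on $\eta$. Choosing $\eta$ as a sufficiently small multiple of $\eps$ proves Theorem~\ref{thm:main}.

\appendix
\part*{Appendix}

\section{Comparison between Isomorphism Algorithms}\label{app:table}

\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Objects & Roots given & Cost per operation & Reference\\
\hline
Strings & yes & polylogarithmic, deterministic & \cite{MSU97}\\
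Strings & yes & $\O(\log n)$, randomized & \cite{GKKLS18}\\
Planar graphs & no & $\O(n)$, by recomputation & \cite{HW74}\\
Planar graphs & no & constant depth, polynomial work & \cite{DKTVZ26}\\
Plane graphs & yes & $\O(n)$, by traversal & \cite{Weinberg66}\\
Plane graphs & yes & $\O(n^\eps)$ amortized, deterministic & \textbf{new}\\
\hline
\end{tabular}
\end{center}

\section{Missing Details for Compact Sets and Quotients}\label{app:missing}

\subsection{Correspondences}\label{app:transfer}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
For a set $S$ of $X$, let $S'$ be the set of vertices within distance $c$ of its partners. If $S$ is connected, then so is $S'$. It remains to show that if $S$ is simple, then $S'$ is a union of $\O(1)$ simple sets.

Let $(U,f)$ be a certificate of $S$. Put $R=V(X)\setminus U$ and $U'=V(X')\setminus R'$. The set $R'$ has no more components than $R$. All partners of vertices of $U'$ lie in $U$, so $|U'|\le c|U|$.

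Choose a partner $\pi(v)$ for each vertex $v$ of $X'$. Each edge of $X'$ corresponds under $\pi$ to a path of length at most $c$, and each edge of $X$ is used by $\O(1)$ such paths. So $f\circ\pi$ has energy $\O(1)$.

Call $v$ \emph{exceptional} if $f$ varies by more than $1/3$ within distance $c(c+1)$ of $\pi(v)$. An edge in this range then contributes $\Omega(1)$ to the energy, so there are $\O(1)$ exceptional vertices. If $v\in S'$, then $\pi(v)$ is within distance $c(c+1)$ of $S$, and likewise for $R'$ and $R$. Hence, apart from exceptional vertices, $f\circ\pi\ge2/3$ on $S'$ and $f\circ\pi\le1/3$ on $R'$.

Truncate $3(f\circ\pi)-1$ to $[0,1]$, and set it to zero on the exceptional vertices. Together with $U'$, this function certifies the nonexceptional part of $S'$. Singletons cover the rest. The last assertion of the lemma follows by taking the identity correspondence.
\end{proof}

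\subsection{Counting Tiles}\label{app:count}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Fix a drawing as in Section~\ref{sec:compact}. Bands have bounded VC dimension. By the $\eps$-net theorem~\cite{HW87}, there is a nonempty set $Z$ of $\O(1+N\log N/K)$ vertices that meets every band containing more than $K$ vertices. Thus a band $Q$ is light whenever $4Q$ avoids $Z$. We cover $Z$ by singletons, and the other vertices by $\O(|Z|)$ light bands of two kinds.

Call $Z'\subseteq Z$ \emph{isolated} if $\dist(Z',Z\setminus Z')>\diam Z'$. Isolated sets form a laminar family, so there are at most $2|Z|$ nonempty ones. For each, pick $q\in Z'$ and take the band $D(q,r)\setminus D^\circ(q,s)$. Here $s$ is slightly above $5\diam Z'$, and $r=\dist(Z',Z\setminus Z')/5$, or $r=1$ if $Z'=Z$. These bands are light.

Next, order $Z$ farthest-first~\cite{Gonzalez85} as $z_1,z_2,\dots$, and let $\delta_k$ be the distance from $z_k$ to the earlier points. For each $k\ge2$, cover $D(z_k,40400\delta_k)$ by $\O(1)$ disks of radius $\delta_k/2000$, and keep the light ones.

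Let $x\notin Z$ be a vertex, let $d=\dist(x,Z)$, and let $Z'=Z\cap D(x,100d)$. If $\diam Z'\le d/100$, then $Z'$ is at distance at least $98d$ from the rest of $Z$. So $Z'$ is isolated, and $x$ lies in its band.

Otherwise, consider the prefix of the order that consists of $z_1$ and the points with $\delta_k\ge d/400$. Every point of $Z$ is within $d/400$ of this prefix. Hence two distinct points of the prefix lie within $101d$ of $x$. The later one, $z_k$, has $d/400\le\delta_k\le202d$. So one of its small disks contains $x$. The fourfold dilation of this disk lies within distance $5\delta_k/2000<d$ of $x$, so it avoids $Z$ and the disk was kept.
\end{proof}

\subsection{The Quotient}\label{app:quotient}

\begin{proof}[Proof of Lemma~\ref{lem:quotient}]
Contract a spanning tree of each cell. At each resulting vertex, repeatedly delete a loop that bounds a face of length one, or that bounds a face of length two together with another loop. Then consider the maximal runs of parallel non-loop edges in which consecutive edges bound a face of length two. Keep only the least edge of each run. With ties broken by identifiers, the first two operations depend on one cell and the third on two adjacent cells. Each deletion absorbs a face of length at most two into a neighbouring face, without making that face longer.

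Apart from components with at most one edge, all faces now have length at least three. To bound the degree of a vertex $v$, let $J$ be the plane subgraph formed by the edges at $v$. It has $\O(1)$ vertices. A face of $J$ of length at most two is not a face of the quotient, so it contains further edges. These are not incident to $v$, so they attach at a neighbour $u$ of $v$ on that face. They cannot all be loops at $u$, since an innermost loop would bound a face of length one. Thus the face contains a neighbour of $u$ in its interior. Only $\O(1)$ vertices are within distance two of $v$, so $J$ has $\O(1)$ faces of length at most two. By Euler's formula, $J$ has $\O(1)$ edges.
\end{proof}

\section{Useful Tools}\label{app:tools}

We use two results on circle packings. The first is the algorithmic form of the Koebe--Andreev--Thurston theorem.

\begin{theorem}[Mohar~\cite{Mohar93,Mohar97}]
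A simple plane triangulation with a chosen outer face is the tangency graph of circles with disjoint interiors, in which the three outer circles are equal. The radii and centres can be approximated within $2^{-s}$ in deterministic time polynomial in $s$ and in the size of the graph.
\end{theorem}

\begin{lemma}[Ring Lemma~\cite{RS87}]
If a circle of radius $r$ is surrounded by a cycle of $k$ circles in such a packing, then each of them has radius at least $c_kr$, where $c_k>0$ depends only on $k$.
\end{lemma}

\begin{lemma}
Given a $\Delta$-sphere $Y$ with at least one edge and a vertex $z$, one can compute in polynomial time a drawing of diameter at most $1$ that has $z$ on the unbounded face and satisfies (D1) and (D2).
\end{lemma}
\begin{proof}
The second barycentric subdivision of $Y$ is a simple triangulation with degrees $\O(\Delta)$. Pack it with an outer triangle incident to $z$, scale so that this triangle has sides of length $1/2$, and join the centres by segments.

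Tangent circles have comparable radii. For two inner circles this is the Ring Lemma. The inner neighbours of an outer circle form a chain of $\O(1)$ circles that touches all three outer circles. So one of them, and hence each of them, has radius $\Omega(1)$. It follows that all bounded triangles have angles $\Omega(1)$, and that triangles sharing a vertex have comparable diameters. All radii are at least $2^{-\O(|Y|)}$, so polynomially many bits of precision preserve these facts.

A bounded face $F$ of $Y$ is a connected union of $\O(1)$ triangles. If it meets a disk of radius $r$, then it occupies area $\Omega(\min(\diam F,r)^2)$ in the concentric disk of radius $2r$. Faces have disjoint interiors, and only one is unbounded. This gives (D1).

For (D2), let $s=\diam F$ if $F$ is bounded, and $s=1$ otherwise. For a small constant $c'$, every vertex within distance $c's$ of $F$ belongs to a triangle that touches $F$. Such vertices have circles of radius $\Omega(s)$, so they are at mutual distances $\Omega(s)$. Hence a disk that meets $F$ and contains two vertices has radius $\Omega(s)$.
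\end{proof}

\end{document}
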